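# LOSS OF FISHER INFORMATION IN MAXIMUM LIKELIHOOD ESTIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher's formula for the information lost by the maximum likelihood estimator is proved for regular models with a spread-out score. In one-parameter multinomial models, for which the formula was stated, the loss is shown to tend to zero whatever the curvature. Rounding the estimator restores the formula.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be independent observations with law $P_\theta$ from a family $(P_t)_{t\in\Theta}$, where $\Theta\subset\mathbf R^d$ is open. The sample space is arbitrary, and the $P_t$ have positive densities $p(x,t)$ with respect to some measure. Put
$$
\ell(x,t)=\log p(x,t),\quad \psi_t(x)=\nabla\ell(x,t),\quad \ell_n(t)=\sum_{i=1}^n\ell(X_i,t),\quad S_n=\nabla\ell_n .
$$
Derivatives are taken in the parameter, and expectations under $P_\theta$. Let $I=\operatorname{Cov}\psi_\theta(X)$. The score of a statistic $T$ is $\mathbf E(S_n(\theta)\mid T)$ (cf. [Po]), so the Fisher information lost in reducing the sample to $T$ is
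$$
L_n(T)=nI-I_T=\mathbf E\operatorname{Cov}(S_n(\theta)\mid T). \tag{1.1}
$$

In 1925, working with multinomial models and $d=1$, Fisher [F] asserted that the maximum likelihood estimator satisfies
$$
L_n(\hat\theta_n)\to I\gamma^2, \tag{1.2}
$$
where $I^2\gamma^2$ is the residual variance of $\ell''(X,\theta)$ after regression on $\ell'(X,\theta)$. He also asserted that other efficient estimators lose more, and that each further derivative of $\ell_n$ retained at $\hat\theta_n$ lowers the order of the loss.

Rao [R] developed the theory with a different measure of loss, in which $S_n(\theta)$ is approximated by quadratic polynomials in $T$; see also [G-S]. Efron [E] identified $\gamma$ as a curvature. He also found a trinomial family with $\gamma>0$ in which $\hat\theta_n$ is sufficient, so that (1.2) fails. The positive results of [E] and their extensions by Amari [A1], [A2] concern curved exponential families, with the sufficient statistic treated as a continuous variable. For general families, Skovgaard [S1] showed that the observed information recovers the loss.

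Taylor expansions give upper bounds for (1.1). The difficulty lies in the lower bound, since the exact value of $\hat\theta_n$ may encode the whole sample. To our knowledge, it has remained open in what generality (1.2) is true, and whether Efron's example is exceptional among multinomial models.

For an integer $k\ge1$, we use the following regularity condition.

**(R$_k$)** The functions $\ell(x,\cdot)$ are of class $C^{k+2}$. Near $\theta$, their derivatives of orders $1,\dots,k+2$ are bounded by $M(x)$, where $\mathbf EM^{2k+2}<\infty$. Also $\mathbf E\psi_\theta=0$ and $-\mathbf E\nabla^2\ell(X,\theta)=I>0$. The $\Theta$-valued statistics $\hat\theta_n$ satisfy, for every $r>0$,
$$
\mathbf P\{|\hat\theta_n-\theta|\le r,\ S_n(\hat\theta_n)=0\}=1-o(n^{-k-1}). \tag{1.3}
$$

Given a random vector $\xi$, let $\lambda_m$ be the density of the absolutely continuous part of the law of a sum of $m$ independent copies of $\xi$. Put
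$$
a_m(\xi)=\int\min(\lambda_m(y),1)\,dy .
$$
The vector is *spread out* if $a_m(\xi)>0$ for some $m$. We call a family $(\xi_t)$ *spread out near $\theta$* if, for some $m$ and $\delta\in(0,1)$, the set $\{t:a_m(\xi_t(X))\ge\delta\}$ has Lebesgue density one at $\theta$.

Let $\xi_t^{(k)}$ be the vector of the partial derivatives of $\ell(\cdot,t)$ of orders $1,\dots,k$, one for each multi-index. Let $B_k$ be the residual of the tensor $\nabla^{k+1}\ell(\cdot,\theta)$ after entrywise projection in $L^2(P_\theta)$ onto the span of $1$ and the coordinates of $\xi_\theta^{(k)}$. The matrix $\Gamma=\mathbf E\,B_1I^{-1}B_1$ equals $I\gamma^2$ when $d=1$.

**Theorem 1.1.** *Assume* (R$_1$). *If $(\psi_t)$ is spread out near $\theta$, then $L_n(\hat\theta_n)\to\Gamma$.*

Neither an exponential structure nor smoothness in $x$ is required, and $\hat\theta_n$ need not have a density. If every $\psi_t$ is spread out, the second hypothesis holds at almost every $\theta$. In the usual continuous models it holds at every $\theta$ (Proposition 2.1).

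In Fisher's own setting the conclusion is the opposite.

**Theorem 1.2.** *Assume* (R$_1$) *with $d=1$, and let*
$$
p(x,t)=p_0(x)\exp\{\langle\eta(t),Y(x)\rangle-\kappa(t)\},
$$
*where $Y$ takes values in $\mathbf Z^q$, $\mathbf E|Y|^2<\infty$, and $\eta,\kappa\in C^2$. Then $L_n(\hat\theta_n)\to0$.*

Thus (1.2) fails in *every* regular one-parameter multinomial model, at *every* point of nonzero curvature.

The formula reappears when the estimator is recorded with finite precision. Fix $c>0$, and let $[T]$ be the point of $\frac cn\mathbf Z^d$ with $n(T-[T])\in[-\frac c2,\frac c2)^d$. A random vector $\xi$ is *nonlattice* if $|\mathbf Ee^{i\langle u,\xi\rangle}|<1$ for all $u\ne0$. Consider estimators such that
$$
n(T_n-\hat\theta_n)=Q(V_n)+o_P(1),\qquad V_n=\frac1{\sqrt n}\sum_{i=1}^nv(X_i), \tag{1.4}
$$
where $Q$ is a polynomial map, and the vector $v(X)$ is centered, square integrable and uncorrelated with $\psi_\theta(X)$.

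**Theorem 1.3.** *Assume* (R$_1$), *and let $\psi_\theta(X)$ be nonlattice. If* (1.4) *holds and the variables $|n(T_n-\hat\theta_n)|^2$ are uniformly integrable, then, with $V\sim N(0,\operatorname{Cov}v)$,*
$$
L_n([T_n])\to\Gamma+I\operatorname{Cov}(Q(V))\,I+\frac{c^2}{12}\,I^2 .
$$

The limit is smallest for $T_n=\hat\theta_n$, and it then tends to $\Gamma$ as $c\to0$. This gives Fisher's comparison of efficient estimators in terms of his own criterion (1.1). His last assertion takes the following exact form.

**Theorem 1.4.** *Assume* (R$_k$), *and let $(\xi_t^{(k)})$ be spread out near $\theta$. Then*
$$
n^{k-1}L_n\big(\hat\theta_n,\nabla^2\ell_n(\hat\theta_n),\dots,\nabla^k\ell_n(\hat\theta_n)\big)\to\frac1{k!^2}\operatorname{Cov}\big(B_k(X)[\Delta^k]\big).
$$
*Here $\Delta\sim N(0,I^{-1})$ is independent of $X$, and $B_k[\Delta^k]$ is the vector obtained by contracting $k$ indices of $B_k$ with $\Delta$.*

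The case $k=1$ is Theorem 1.1. The curvature terms in these limits are those predicted by the classical calculations; what is new is the determination of when they give the actual loss. We do not determine the loss of the unrounded estimator in lattice models with $d\ge2$, or in other models whose score is not spread out.

Section 2 discusses the assumptions. Sections 3 and 4 establish a central limit theorem conditionally on the exact value of an estimator. The score is expanded in Section 5, and the theorems are proved in Sections 6 and 7.

## 2. Remarks on the Assumptions

Let $\xi_t(x)\in\mathbf R^D$ be continuous in $t$. We have
$$
a_m(\xi_t)=\inf_f\Big[\mathbf E\,(1-f)\Big(\sum_{i\le m}\xi_t(X_i)\Big)+\int f(y)\,dy\Big], \tag{2.1}
$$
where $f:\mathbf R^D\to[0,1]$ is continuous with compact support. Indeed, $(1-f)\lambda_m+f\ge\min(\lambda_m,1)$. Equality is approached when $f$ approximates the indicator of the union of $\{\lambda_m>1\}$ and a null set carrying the singular part.

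Hence $a_m(\xi_t)$ is upper semicontinuous in $t$. In particular, if $(\xi_t)$ is spread out near $\theta$, then $\xi_\theta$ is spread out, and so is not concentrated on a hyperplane.

**Proposition 2.1.** *a) If $\xi_t$ is spread out for every $t\in\Theta$, then for almost every $\theta$ the family is spread out near $\theta$ under $P_\theta$.*

*b) Let $P_\theta$ have a positive continuous Lebesgue density on a connected open set $O$ in a Euclidean space. Let $\partial_x\xi_t(x)$ be continuous on $O\times\Theta$. If $1$ and the coordinates of $\xi_\theta$ are linearly independent on $O$, then $(\xi_t)$ is spread out near $\theta$.*

*c) The same conclusion holds if $\xi_t=A_tY+b_t$, where $Y$ is spread out and the matrices $A_t$ are continuous and of rank $D$.*

**Proof.** *a)* Fix $t_*\in\Theta$, and let $a_m^*$ be computed under $P_{t_*}$. Since the measures $P_t$ are equivalent, the sets $\{t:a_m^*(\xi_t)\ge1/j\}$, $m,j\ge1$, cover $\Theta$. Almost every $\theta$ is a density point of one of them. Choose $b\in(0,1]$ such that $dP_\theta^m/dP_{t_*}^m<b$ with $P_{t_*}^m$-probability at most $1/(2j)$. By (2.1), $a_m(\xi_t)\ge b/(2j)$ on that set.

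*b)* The first partial derivatives of $\xi_\theta$ in $x$, taken at all points of $O$, span $\mathbf R^D$. Select $D$ of them forming a basis. Consider $\xi_t(x_1)+\dots+\xi_t(x_D)$ as a function of the $D$ selected coordinates. On a small box in $O^D$, and for $t$ near $\theta$, its derivative stays close to a fixed invertible matrix. It is therefore injective in those coordinates, with Jacobian bounded away from zero. By Fubini's theorem, the image of $P_\theta^D$ restricted to the box has a density bounded uniformly in $t$. Its mass is positive and fixed, so $a_D(\xi_t)$ is bounded below.

*c)* Some convolution power of the law of $Y$ dominates a nonzero bounded density with bounded support. The images of this density under $A_t$ are uniformly bounded for $t$ near $\theta$. ∎

We shall use a consequence of the convergence of moments in the central limit theorem. If $Y_i$ are centered and i.i.d. with $\mathbf E|Y_1|^{2k+2}<\infty$, then the variables $|n^{-1/2}\sum_{i\le n}Y_i|^{2k+2}$ are uniformly integrable. Consequently,
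$$
\mathbf P\{|Y_1+\dots+Y_n|>\varepsilon n\}=o(n^{-k-1}). \tag{2.2}
$$

This yields (1.3) for the global maximizer of the likelihood under conditions of Wald's type [W]. Suppose that $\Theta$ is an open subset of a compact metric space to which $\ell(x,t)-\ell(x,\theta)$ extends upper semicontinuously, with values in $[-\infty,\infty)$. Suppose also that this difference has negative mean for $t\ne\theta$ and an upper bound in $L^{2k+2}$. The complement of a ball around $\theta$ is then covered by finitely many sets, on each of which the difference has a majorant in $L^{2k+2}$ with negative mean. Now (2.2) applies.

**Example 2.2.** The Cauchy location model satisfies the assumptions of Theorem 1.4 for all $k$. With $X-\theta=\cot(\alpha/2)$, the angle $\alpha$ is uniform, $\psi_\theta=\sin\alpha$, and
$$
B_1=\cos\alpha-\tfrac12\cos2\alpha,\qquad B_2=\tfrac32\sin2\alpha-\tfrac12\sin3\alpha .
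$$
Hence $L_n(\hat\theta_n)\to5/4$ and $nL_n(\hat\theta_n,\ell_n''(\hat\theta_n))\to15/4$.

**Example 2.3.** In a one-parameter multinomial model, $\gamma>0$ means that $1,\psi_\theta,\psi'_\theta$ are linearly independent. For three suitable cells, the ratio
$$
\frac{\psi_t(x_1)-\psi_t(x_0)}{\psi_t(x_2)-\psi_t(x_0)}
$$
then has a nonzero derivative at $\theta$. So the score is nonlattice at all but countably many points of nonzero curvature. For instance, in Fisher's linkage model with probabilities $\frac14(2+\theta,1-\theta,1-\theta,\theta)$, every irrational $\theta\in(0,1)$ satisfies
$$
\lim_nL_n(\hat\theta_n)=0,\qquad \lim_{c\to0}\lim_nL_n([\hat\theta_n])=I\gamma^2>0 .
$$

For bounded $\Theta$, Theorem 1.3 covers the bounded estimators that are Fisher consistent, efficient near $\theta$, and locally $C^2$ in the cell frequencies. Such a function agrees with the local root of the likelihood equation to first order along the model curve. Taylor's formula therefore gives (1.4) with a quadratic form $Q$.

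## 3. Binomial Decomposition and Local Bounds

In this section and the next we consider a general estimating function $\varphi_\tau(x)\in\mathbf R^D$, of class $C^2$ in $\tau$ near $\tau_0\in\mathbf R^D$. We assume that $\varphi_\tau$ and its first two derivatives are bounded in norm by $M(x)$, where $\mathbf EM^2<\infty$. We also assume that $\mathbf E\varphi_{\tau_0}=0$, and that
$$
H=-\mathbf E\nabla\varphi_{\tau_0},\qquad \Sigma=\operatorname{Cov}\varphi_{\tau_0}
$$
are invertible. Let $v(X)\in\mathbf R^l$ be centered, square integrable and uncorrelated with $\varphi_{\tau_0}(X)$. Define $V_n$ and $V$ as in the Introduction, put $\Phi_n(\tau)=\sum_{i\le n}\varphi_\tau(X_i)$, and let $\rho$ be the density of $N(0,\Sigma)$.

Fix a sequence $\tau_n=\tau_0+s_n/\sqrt n$ with $s_n\to s$, and put
$$
\chi(u,w)=\mathbf E\,e^{i\langle u,\varphi_{\tau_n}\rangle+i\langle w,v\rangle},\qquad f_n(u,w)=\chi\Big(\frac u{\sqrt n},\frac w{\sqrt n}\Big)^n .
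$$
Since $M\in L^2$, the second-order Taylor expansion of $\chi$ at the origin is uniform in $n$. Moreover, $\sqrt n\,\mathbf E\varphi_{\tau_n}\to-Hs$. Therefore
$$
f_n(u,w)\to f(u,w)=e^{-i\langle u,Hs\rangle-\langle\Sigma u,u\rangle/2}\,\mathbf Ee^{i\langle w,V\rangle}.
$$
The same expansion gives $|\chi(u,w)|\le\exp\{-c_1|u|^2+C|w|^2\}$ for $|u|,|w|\le\varepsilon$ and large $n$, with some $c_1,\varepsilon>0$. By dominated convergence, for each $w$,
$$
\int_{|u|\le\varepsilon\sqrt n}|f_n(u,w)-f(u,w)|\,du\to0 . \tag{3.1}
$$

The next lemma rests on the decomposition of convolution powers that goes back to Prokhorov [Pr]. We use it in the form given by Bobkov, Chistyakov and Götze [B-C-G, Section 3], where the terms with at least two bounded factors are retained and estimated by Plancherel's formula. Here the decomposition depends on $\tau_n$, and the remaining terms are discarded by positivity. We write $|A|$ for Lebesgue measure.

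**Lemma 3.1.** *Let $n\to\infty$ along indices for which $a_m(\varphi_{\tau_n})\ge\delta$, with $m$ and $\delta\in(0,1)$ fixed. Let $A_n$ be Borel sets with $|A_n|>0$ and $\sup_{y\in A_n}|y|\to0$. Then, for every bounded continuous $g\ge0$,*
$$
\liminf\frac1{|A_n|}\,\mathbf E\,g(V_n)1\{\Phi_n(\tau_n)/\sqrt n\in A_n\}\ge\rho(Hs)\,\mathbf Eg(V).
$$

Note that the sets may shrink arbitrarily fast.

**Proof.** Write $n=mN+n'$ with $0\le n'<m$, and form $N$ blocks of $m$ observations. The law $\nu$ of a block sum of $\varphi_{\tau_n}$ dominates a measure $\nu_1$ of mass $\delta$ with density at most one. Mark the blocks independently, a block with sum $y$ being marked with probability $(d\nu_1/d\nu)(y)$.

Then $\chi^m=\chi_1+\chi_0$, where $\chi_1$ and $\chi_0$ are the contributions of a marked and an unmarked block. Clearly $|\chi_0|\le1-\delta$. The function $\chi_1(\cdot,w)$ is the Fourier transform of a complex measure dominated by $\nu_1$, so
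$$
\int|\chi_1(u,w)|^2\,du\le(2\pi)^D . \tag{3.2}
$$

By Chebyshev's inequality, $\nu_1$ gives mass at least $\delta/2$ to a fixed cube. For $|u|\ge\varepsilon$ and real $\alpha$, consider the part of this cube where $\operatorname{dist}(\langle u,y\rangle-\alpha,2\pi\mathbf Z)\le b$. Its Lebesgue measure is at most $Cb$, uniformly in $u$ and $\alpha$. Fix $b\in(0,1)$ with $Cb\le\delta/4$. Then
$$
\operatorname{Re}\big(e^{-i\alpha}\chi_1(u,0)\big)\le\delta-\tfrac\delta4(1-\cos b).
$$
Also $|\chi_1(u,w)-\chi_1(u,0)|\le m|w|\,\mathbf E|v|$. Hence there is $\beta>0$, independent of $n$, such that
$$
|\chi_1(u,w)|+|\chi_0(u,w)|\le1-\beta \tag{3.3}
$$
for $|u|\ge\varepsilon$ and all sufficiently small $w$.

Let $\mathcal E$ be the event that at least two blocks are marked. Its contribution to $f_n$ is
$$
\tilde f_n(u,w)=\chi^{n'}\sum_{j=2}^N\binom Nj\chi_1^j\chi_0^{N-j},
$$
with the right side evaluated at $(u,w)/\sqrt n$. We have
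$$
|\tilde f_n-f_n|\le\mathbf P(\mathcal E^c)\le N(1-\delta)^{N-1}.
$$
Since $\binom Nj\le N^2\binom{N-2}{j-2}$, the bounds (3.2) and (3.3) give, for fixed $w$ and large $n$,
$$
\int_{|u|>\varepsilon\sqrt n}|\tilde f_n(u,w)|\,du\le(2\pi)^Dn^{D/2}N^2(1-\beta)^{N-2}.
$$
Together with (3.1), these estimates show that $\tilde f_n(\cdot,w)\to f(\cdot,w)$ in $L^1$.

By Fourier inversion, the complex measure
$$
A\mapsto\mathbf E\,e^{i\langle w,V_n\rangle}1_{\mathcal E}1\{\Phi_n(\tau_n)/\sqrt n\in A\}
$$
has a density converging uniformly to $\rho(y+Hs)\,\mathbf Ee^{i\langle w,V\rangle}$. Average over $A_n$ and apply Lévy's continuity theorem in $w$. This gives
$$
\frac1{|A_n|}\,\mathbf E\,g(V_n)1_{\mathcal E}1\{\Phi_n(\tau_n)/\sqrt n\in A_n\}\to\rho(Hs)\,\mathbf Eg(V).
$$
Removing $1_{\mathcal E}$ can only increase the left side. ∎

For rounded estimators we need a joint version of Stone's local limit theorem [St]. Its proof follows [Br, Chapter 10].

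**Lemma 3.2.** *If $\varphi_{\tau_0}(X)$ is nonlattice, then for every continuous $G$ with compact support,*
$$
n^{D/2}\,\mathbf EG(\Phi_n(\tau_n),V_n)\to\rho(Hs)\int\mathbf EG(y,V)\,dy .
$$

**Proof.** Let $h(y)=\int e^{i\langle u,y\rangle}K(u)\,du$ be integrable, with $K$ continuous and compactly supported. On the part of the support where $|u|\ge\varepsilon$, the modulus of $\chi(u,w/\sqrt n)$ is eventually bounded by a constant less than one. So (3.1) gives
$$
n^{D/2}\,\mathbf E\,h(\Phi_n(\tau_n))e^{i\langle w,V_n\rangle}=\int K\Big(\frac u{\sqrt n}\Big)f_n(u,w)\,du\to\rho(Hs)\,\mathbf Ee^{i\langle w,V\rangle}\int h(y)\,dy .
$$
The class of such $h$ is invariant under multiplication by $e^{i\langle a,y\rangle}$. It contains the strictly positive function
$$
h_0(y)=\prod_j\frac{2-\cos y_j-\cos(\sqrt2\,y_j)}{y_j^2}.
$$
By Lévy's theorem, the laws of $(\Phi_n(\tau_n),V_n)$ weighted by $n^{D/2}h_0(y)$ converge weakly to $\rho(Hs)h_0(y)\,dy\,\mathbf P\{V\in dz\}$. It remains to integrate $G/h_0$. ∎

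## 4. Conditional Limit Theorems

Put $\bar M_n=n^{-1}\sum_{i\le n}M(X_i)$. Fix a small $r>0$ with $\|H^{-1}\|(\mathbf EM+1)r\le1/4$. Let $\Omega_n$ be the event
$$
\bar M_n\le\mathbf EM+1,\qquad\|\mathrm{Id}+(nH)^{-1}\nabla\Phi_n(\tau_0)\|\le\tfrac14,\qquad|(nH)^{-1}\Phi_n(\tau_0)|\le\tfrac r2 .
$$
On $\Omega_n$, the map $\tau\mapsto\tau+(nH)^{-1}\Phi_n(\tau)$ sends the ball $|\tau-\tau_0|\le r$ into itself with Lipschitz constant at most $1/2$. So $\Phi_n$ has a unique zero $\tau_n^*$ in this ball, and for every $\tau$ in the ball,
$$
|\tau_n^*-\tau|\le2\,|(nH)^{-1}\Phi_n(\tau)| . \tag{4.1}
$$
Outside $\Omega_n$, put $\tau_n^*=\tau_0$.

We may append to $v$ the residuals of $M-\mathbf EM$ and of the entries of $\nabla\varphi_{\tau_0}+H$ after regression on $\varphi_{\tau_0}$. These functions are then linear combinations of the coordinates of $\varphi_{\tau_0}$ and $v$. We assume throughout this section that this has been done.

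**Lemma 4.1.** *For every $K$ there is $C$ such that, for large $n$, the inequalities*
$$
|\tau-\tau_0|\le K/\sqrt n,\qquad|\Phi_n(\tau)|\le K\sqrt n,\qquad|V_n|\le K
$$
*imply*
$$
|n(\tau_n^*-\tau)-H^{-1}\Phi_n(\tau)|\le C\,|\Phi_n(\tau)|/\sqrt n .
$$

**Proof.** Let $z=|\Phi_n(\tau_0)|/\sqrt n$. Then $z\le K+K\bar M_n$ and $\bar M_n\le\mathbf EM+C(z+K)/\sqrt n$. For large $n$ it follows that $z\le C$. Hence
$$
\bar M_n\le\mathbf EM+C/\sqrt n,\qquad\|\nabla\Phi_n(\tau_0)+nH\|\le C\sqrt n,
$$
and $\Omega_n$ occurs. By (4.1), the segment from $\tau$ to $\tau_n^*$ lies within $C/\sqrt n$ of $\tau_0$, so $\|\nabla\Phi_n+nH\|\le C\sqrt n$ on it. Integration along the segment gives
$$
|nH(\tau_n^*-\tau)-\Phi_n(\tau)|\le C\sqrt n\,|\tau_n^*-\tau| .
$$
Now apply (4.1) again. ∎

For general random vectors, write $(U_n,R_n)\Rrightarrow(U,R)$ if $U$ and $R$ are independent and, for every bounded continuous $g$,
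$$
\sup_{|h|\le1}\big|\mathbf E\,h(U_n)g(R_n)-\mathbf Eh(U)\,\mathbf Eg(R)\big|\to0,
$$
where $h$ runs over Borel functions. This implies joint weak convergence and convergence of $U_n$ in total variation. It also implies
$$
\mathbf E(g(R_n)\mid U_n)\to\mathbf Eg(R)\quad\text{in }L^1 . \tag{4.2}
$$
The relation is preserved if $U_n$ is changed on events of vanishing probability, or if $o_P(1)$ is added to $R_n$. As in Scheffé's lemma, it follows from one-sided bounds.

**Lemma 4.2.** *Let $U$ have density $\sigma$, and let $R$ be independent of $U$ with values in an open set $O$. For continuous $g\ge0$ with compact support in $O$, let $\sigma_n^g$ be the density of the absolutely continuous part of the measure $A\mapsto\mathbf E\,g(R_n)1\{U_n\in A\}$. If*
$$
\int\big(\sigma(s)\,\mathbf Eg(R)-\sigma_n^g(s)\big)^+ds\to0 \tag{4.3}
$$
*for all such $g$, then $(U_n,R_n)\Rrightarrow(U,R)$.*

**Proof.** By (4.3), uniformly over $0\le h\le1$,
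$$
\mathbf E\,h(U_n)g(R_n)\ge\mathbf Eh(U)\,\mathbf Eg(R)-o(1).
$$
Approximation from below extends this to all bounded continuous $g\ge0$. For $0\le g\le1$, apply it to the four products of $h$ or $1-h$ with $g$ or $1-g$. These products add up to one, so each inequality is an equality up to $o(1)$, uniformly in $h$. ∎

From now on, $U$ has the normal density $\sigma(s)=|\det H|\,\rho(Hs)$ and is independent of $V$.

**Proposition 4.3.** *If $(\varphi_\tau)$ is spread out near $\tau_0$, then $U_n=\sqrt n(\tau_n^*-\tau_0)$ satisfies $(U_n,V_n)\Rrightarrow(U,V)$.*

In particular, $U_n$ converges in total variation. The link between the density of a root and the density of the estimating function at zero is known from [S2] and [A-F-R], under regularity assumptions on the densities involved. We need only an inequality between Lebesgue derivatives. For convergence in relative entropy under smoothness assumptions on the density of the estimator, see [B-D].

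**Proof.** Fix a continuous $g\ge0$ with compact support. Let
$$
E_n=\{s:a_m(\varphi_{\tau_0+s/\sqrt n})\ge\delta\}.
$$
By assumption, $\int_{E_n^c}\sigma(s)\,ds\to0$. Let $B(h)$ be the ball of radius $h$ about the origin. By Lebesgue's differentiation theorem, for almost every $s$ and all $n$,
$$
\sigma_n^g(s)=\lim_{h\to0}\frac1{|B(h)|}\,\mathbf E\,g(V_n)1\{|U_n-s|\le h\}.
$$
Fix such an $s$, and choose $0<h_n\le1/n$ for which the ratio is within $1/n$ of its limit. For $b\in(0,1)$ put
$$
\tau_n=\tau_0+s/\sqrt n,\qquad A_n=HB(bh_n).
$$
If $g(V_n)\ne0$ and $\Phi_n(\tau_n)/\sqrt n\in A_n$, then Lemma 4.1 gives, for large $n$,
$$
|U_n-s|\le bh_n+Ch_n/\sqrt n\le h_n .
$$
By Lemma 3.1, $\liminf\sigma_n^g(s)\ge b^D\sigma(s)\,\mathbf Eg(V)$ along those $n$ for which $s\in E_n$. Let $b\to1$. The integrand in (4.3), multiplied by $1_{E_n}$, thus tends to zero almost everywhere. It is dominated by $\sigma\,\mathbf Eg(V)$, so (4.3) follows. ∎

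Now let $Q$ be continuous, and let
$$
T_n=\tau_n^*+\frac{Q(V_n)+o_P(1)}n,\qquad e_n=n(T_n-[T_n]).
$$
Let $e,e'$ be uniform on $(-\frac c2,\frac c2)^D$, independent of each other and of all other variables. Put $\tilde U_n=\sqrt n([T_n]-\tau_0)+e'/\sqrt n$.

**Proposition 4.4.** *If $\varphi_{\tau_0}(X)$ is nonlattice, then $(\tilde U_n,(e_n,V_n))\Rrightarrow(U,(e,V))$.*

**Proof.** First suppose that the term $o_P(1)$ is absent. Let $g\ge0$ be continuous with compact support in $O=(-\frac c2,\frac c2)^D\times\mathbf R^l$. With $\tau_n=[\tau_0+s/\sqrt n]$, the density in Lemma 4.2 is
$$
\sigma_n^g(s)=c^{-D}n^{D/2}\,\mathbf E\,g(n(T_n-\tau_n),V_n).
$$
For $b>0$, put $G(y,z)=\big(g(H^{-1}y+Q(z),z)-b\big)^+$. This function has compact support. Whenever $G(\Phi_n(\tau_n),V_n)>0$, Lemma 4.1 gives
$$
n(T_n-\tau_n)=H^{-1}\Phi_n(\tau_n)+Q(V_n)+O(n^{-1/2})
$$
with a nonrandom constant. By the uniform continuity of $g$, for large $n$,
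$$
g(n(T_n-\tau_n),V_n)\ge G(\Phi_n(\tau_n),V_n).
$$
Apply Lemma 3.2, change variables in $y$, and let $b\to0$. We obtain $\liminf\sigma_n^g(s)\ge\sigma(s)\,\mathbf Eg(e,V)$, which implies (4.3).

In particular, $e_n$ is asymptotically uniform on the cube. A perturbation of $T_n$ by $o_P(1/n)$ therefore changes $[T_n]$ with vanishing probability and changes $e_n$ by $o_P(1)$. This gives the general case. ∎

## 5. Approximation of the Score

Assume (R$_k$), and write $\xi_t=\xi_t^{(k)}=(\psi_t,\tilde\xi_t)\in\mathbf R^D$. We take
$$
\tau=(t,a),\qquad\varphi_\tau=(\psi_t,\ \tilde\xi_t-a),\qquad\tau_0=(\theta,\mathbf E\tilde\xi_\theta),
$$
and replace $M$ by a multiple of $M+1$. For $k=1$ the second components are absent. The matrix $H$ is block lower triangular, with diagonal blocks $I$ and $\mathrm{Id}$. The construction of $\tau_n^*$ and the bound (4.1) do not use the invertibility of $\Sigma$.

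The statistic in Theorem 1.4 is equivalent to
$$
\hat\tau_n=(\hat\theta_n,\hat a_n),\qquad\hat a_n=\frac1n\sum_{i\le n}\tilde\xi_{\hat\theta_n}(X_i).
$$
It is a zero of $\Phi_n$ whenever $S_n(\hat\theta_n)=0$. For $\hat\theta_n$ near $\theta$, the vector $\hat a_n$ is within $\bar M_n|\hat\theta_n-\theta|$ of $n^{-1}\sum_i\tilde\xi_\theta(X_i)$. So, by (1.3) and (2.2), the event $\Omega_n'=\Omega_n\cap\{\hat\tau_n=\tau_n^*\}$ satisfies
$$
\varepsilon_n=1-\mathbf P(\Omega_n')=o(n^{-k-1}). \tag{5.1}
$$
Put
$$
\Delta_n=\sqrt n(\hat\theta_n-\theta),\qquad Z_n=\frac{\Phi_n(\tau_0)}{\sqrt n},\qquad W_n=\frac1{\sqrt n}\sum_{i\le n}B_k(X_i).
$$
By (4.1), $|\Delta_n|\le C|Z_n|$ on $\Omega_n'$. In particular, $(\Delta_n)$ is tight.

**Lemma 5.1.** *There is a smooth compactly supported map $F:\mathbf R^D\to\mathbf R^d$ such that*
$$
\zeta_n:=n^{(k-1)/2}\big(S_n(\theta)-nF(\hat\tau_n)\big)=\frac{(-1)^k}{k!}\,W_n[\Delta_n^k]+o_P(1),
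$$
*and the variables $|\zeta_n|^2$ are uniformly integrable. If $k=1$, then $\nabla F(\theta)=I$.*

**Proof.** Work first on $\Omega_n'$. Let $b=\theta-\hat\theta_n$ and
$$
\omega_n=\max_{1\le j\le k+2}\ \sup_{|t-\theta|\le|b|}\big|n^{-1}\nabla^j\ell_n(t)-\mathbf E\nabla^j\ell(X,\theta)\big| .
$$
Then $\omega_n\le C$. Also $\omega_n\to0$ in probability, by the law of large numbers and because
$$
\mathbf E\sup_{|t-\theta|\le h}|\nabla^j\ell(X,t)-\nabla^j\ell(X,\theta)|\to0\qquad(h\to0).
$$
With $J=\mathbf E\nabla^{k+2}\ell(X,\theta)$, Taylor's formula at $\hat\theta_n$ gives
$$
S_n(\theta)=\sum_{j=1}^k\frac1{j!}\nabla^{j+1}\ell_n(\hat\theta_n)[b^j]+\frac n{(k+1)!}J[b^{k+1}]+O(n|b|^{k+1}\omega_n).
$$
The terms with $j<k$ and the term containing $J$ are $n$ times fixed polynomials in $\hat\tau_n$.

For $j=k$, write $B_k=\nabla^{k+1}\ell(\cdot,\theta)-\Lambda(\xi_\theta)$ with $\Lambda$ affine. Put $\beta_t=\nabla^{k+1}\ell(\cdot,t)-\Lambda(\xi_t)$ and $J'=\mathbf E\nabla\beta_t|_{t=\theta}$. Then
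$$
\begin{aligned}
\nabla^{k+1}\ell_n(\hat\theta_n)&=n\Lambda(0,\hat a_n)+\sum_{i\le n}\beta_{\hat\theta_n}(X_i)\\
&=n\Lambda(0,\hat a_n)+\sqrt n\,W_n-nJ'[b]+O(n|b|\omega_n).
\end{aligned}
$$
Consequently, for a fixed polynomial map $F_0$,
$$
n^{(k-1)/2}\big(S_n(\theta)-nF_0(\hat\tau_n)\big)=\frac{(-1)^k}{k!}\,W_n[\Delta_n^k]+O(|\Delta_n|^{k+1}\omega_n).
$$
Choose $F$ equal to $F_0$ on the ball $|\tau-\tau_0|\le r$. This proves the expansion. If $k=1$, then $\Lambda(0)=-I$, so $F_0(t)=I(t-\theta)+O(|t-\theta|^2)$.

On $\Omega_n'$ we have $|\zeta_n|^2\le C(|W_n|+|Z_n|)^{2k+2}$, and these bounds are uniformly integrable. By Hölder's inequality and (5.1), the complement of $\Omega_n'$ contributes to $\mathbf E|\zeta_n|^2$ at most
$$
Cn^k\varepsilon_n^{k/(k+1)}+Cn^{k+1}\varepsilon_n\to0 . \qquad∎
$$

**Lemma 5.2.** *Let $(U_n,R_n)\Rrightarrow(U,R)$ and $\zeta_n=\Pi(U_n,R_n)+o_P(1)$, where $\Pi$ is a polynomial map. If the variables $|\zeta_n|^2$ are uniformly integrable and $U,R$ have all moments, then*
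$$
\mathbf E\operatorname{Cov}(\zeta_n\mid U_n)\to\mathbf E\operatorname{Cov}(\Pi(U,R)\mid U).
$$

**Proof.** Define $\Pi_K$ by replacing each scalar argument of $\Pi$ with the nearest point of $[-K,K]$. Then $\Pi_K(u,z)=\sum_jh_j(u)g_j(z)$ is a finite sum with bounded continuous factors. By (4.2) and boundedness,
$$
\mathbf E(\Pi_K(U_n,R_n)\mid U_n)-\sum_jh_j(U_n)\,\mathbf Eg_j(R)\to0\quad\text{in }L^2 .
$$
Together with weak convergence, this proves the assertion for $\Pi_K$. By uniform integrability,
$$
\|\zeta_n-\Pi_K(U_n,R_n)\|_2\to\|(\Pi-\Pi_K)(U,R)\|_2 ,
$$
and the right side tends to zero as $K\to\infty$. Since conditional expectation is a contraction in $L^2$, the assertion follows. ∎

## 6. Proofs of Theorems 1.1, 1.3 and 1.4

**Proof of Theorems 1.1 and 1.4.** The quantity $a_m$ is invariant under translations. So the family $(\varphi_\tau)$ of Section 5 is spread out near $\tau_0$, and $\Sigma$ is invertible by the remark after (2.1). The entries of $B_k$ are centered and uncorrelated with $\varphi_{\tau_0}$. Proposition 4.3 and (5.1) therefore give
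$$
\big(\sqrt n(\hat\tau_n-\tau_0),W_n\big)\Rrightarrow(U,W),
$$
where $W$ is a centered Gaussian tensor with the covariance of $B_k(X)$. By the form of $H$, the first $d$ coordinates of $U$ make up a vector $\Delta\sim N(0,I^{-1})$.

Subtracting a function of $\hat\tau_n$ from $S_n(\theta)$ does not change its conditional covariance. Hence, by Lemmas 5.1 and 5.2,
$$
n^{k-1}L_n(\hat\tau_n)=\mathbf E\operatorname{Cov}(\zeta_n\mid\hat\tau_n)\to\frac1{k!^2}\,\mathbf E\operatorname{Cov}(W[\Delta^k]\mid U).
$$
Since $W$ is centered and independent of $U$, the limit equals $k!^{-2}\operatorname{Cov}(B_k(X)[\Delta^k])$. For $k=1$ this is $\Gamma$. ∎

**Proof of Theorem 1.3.** Take $k=1$, so that $\varphi_t=\psi_t$ and $H=\Sigma=I$. Append the entries of $B_1$ to $v$. By (1.4), (5.1) and Proposition 4.4,
$$
\big(\tilde U_n,(e_n,V_n,W_n)\big)\Rrightarrow\big(\Delta,(e,V,W)\big),
$$
where $\Delta$, $e$ and $(V,W)$ are independent. Put
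$$
\tilde\zeta_n=S_n(\theta)-nF([T_n])=\zeta_n+n\big(F(\hat\theta_n)-F([T_n])\big).
$$
Since $F$ is Lipschitz, the variables $|\tilde\zeta_n|^2$ are uniformly integrable. We have $\nabla F(\theta)=I$, $\Delta_n=\tilde U_n+o_P(1)$, and $n(\hat\theta_n-[T_n])=e_n-Q(V_n)+o_P(1)$. Thus
$$
\tilde\zeta_n=-W_n\tilde U_n+Ie_n-IQ(V_n)+o_P(1).
$$

Knowing $\tilde U_n$ is the same as knowing $[T_n]$ and $e'$, and $e'$ is independent of the sample. So Lemma 5.2 yields
$$
L_n([T_n])=\mathbf E\operatorname{Cov}(\tilde\zeta_n\mid\tilde U_n)\to\mathbf E\operatorname{Cov}\big(-W\Delta+Ie-IQ(V)\mid\Delta\big).
$$
The conditional covariance between $W\Delta$ and $Q(V)$ is linear in $\Delta$, and so has mean zero. The remaining terms are $\Gamma$, $c^2I^2/12$ and $I\operatorname{Cov}(Q(V))I$. ∎

## 7. Proof of Theorem 1.2

Shift $Y$ so that $\mathbf P\{Y=0\}>0$, and pass to a basis of the group generated by its support. This preserves the form of the model, so we may assume that the support generates $\mathbf Z^q$. The standard bound for lattice random walks [Sp, Section 7] then gives, for $N_n=\sum_{i\le n}Y(X_i)$,
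$$
\sup_\nu\mathbf P\{N_n=\nu\}\le Cn^{-q/2}. \tag{7.1}
$$
We have $S_n(t)=\langle\eta'(t),N_n\rangle-n\kappa'(t)$, and $\eta'(\theta)\ne0$ because $I>0$.

Fix $K,\varepsilon>0$, and let $J_n=[\theta-K/\sqrt n,\ \theta+K/\sqrt n]$. Let $\mathcal P_n$ be the set of pairs $(\nu,t)\in\mathbf Z^q\times J_n$ such that
$$
|\nu-n\,\mathbf EY|\le K\sqrt n,\qquad\langle\eta'(t),\nu\rangle-n\kappa'(t)=0 .
$$
The derivative in $t$ of the last expression is $-n(I+o(1))$, uniformly in these ranges. So for large $n$ each $\nu$ occurs in at most one pair, and $\mathcal P_n$ is finite. By (1.3) and tightness,
$$
\lim_{K\to\infty}\limsup_n\mathbf P\{(N_n,\hat\theta_n)\notin\mathcal P_n\}=0 . \tag{7.2}
$$

For each $t$ occurring in $\mathcal P_n$, choose one $\nu_t$ with $(\nu_t,t)\in\mathcal P_n$. Call a pair $(\nu,t)\in\mathcal P_n$ *exceptional* if
$$
|\langle\eta'(\theta),\nu-\nu_t\rangle|>\varepsilon .
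$$
We claim that there are $O(n^{(q-1)/2})$ exceptional pairs.

Given such a pair, put $z=\nu-\nu_t$ and $f_z(u)=\langle\eta'(u),z\rangle$. Then $f_z(t)=0$, and so
$$
|z|\le2K\sqrt n,\qquad\varepsilon<|f_z(\theta)|\le C\,|z|\,|t-\theta|\le2CK^2 . \tag{7.3}
$$
There are $O(n^{(q-1)/2})$ integer vectors $z$ with $|z|\le2K\sqrt n$ and $|f_z(\theta)|\le2CK^2$. Indeed, choose $j$ with $\eta_j'(\theta)\ne0$. Once the other $q-1$ coordinates are fixed, $z_j$ has a bounded number of possible values.

Next, $z$ determines the pair. By (7.3) and the mean value theorem, $|f_z'|>\varepsilon\sqrt n/K$ at some point of $J_n$. Since $\eta''$ is continuous, the oscillation of $f_z'$ on $J_n$ is $o(\sqrt n)$, uniformly in $z$. Hence, for large $n$, $f_z$ is strictly monotone on $J_n$. Then $t$ is its only zero in $J_n$, and $\nu=z+\nu_t$. This proves the claim.

By (7.1), the pair $(N_n,\hat\theta_n)$ is exceptional with probability $O(n^{-1/2})$. Define $G_n(t)=\langle\eta'(\theta),\nu_t\rangle-n\kappa'(\theta)$ for the finitely many $t$ occurring in $\mathcal P_n$, and $G_n=0$ elsewhere. We obtain
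$$
\mathbf P\{|S_n(\theta)-G_n(\hat\theta_n)|>\varepsilon\}\le\mathbf P\{(N_n,\hat\theta_n)\notin\mathcal P_n\}+O(n^{-1/2}). \tag{7.4}
$$

Finally, let $\zeta_n=S_n(\theta)-nF(\hat\theta_n)$ be as in Lemma 5.1. Let $\zeta_n'$ be a conditionally independent copy of $\zeta_n$ given $\hat\theta_n$. Then $\mathbf P\{|\zeta_n-\zeta_n'|>2\varepsilon\}$ is at most twice the right side of (7.4). By (7.2), $\zeta_n-\zeta_n'\to0$ in probability. The squares of these differences are uniformly integrable by Lemma 5.1, and therefore
$$
L_n(\hat\theta_n)=\tfrac12\,\mathbf E(\zeta_n-\zeta_n')^2\to0 . \qquad∎
$$
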